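# Every 6-connected 1-planar graph has a near-perfect matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biedl, and Biedl and Wittnebel, asked whether every 6-connected, or at least every 7-connected, 1-planar graph has a near-perfect matching. We prove that 6-connectivity suffices, even after any four vertices are deleted. We also show that these graphs have 2-factors. More generally, the infimum of the toughness of $k$-connected 1-planar graphs is exactly $3/4$, $1$ and $3/2$ for $k=5,6,7$. Finally, every 5-connected 1-planar graph on $n$ vertices has a matching of size $3n/7-O(1)$, and the constant $3/7$ is best possible.

## 1. Introduction

Graphs are finite and simple unless called multigraphs. A graph is *1-planar* if it can be drawn on the sphere with at most one crossing on each edge. Such a graph is at most 7-connected. A matching in an $n$-vertex graph is *near-perfect* if it has $\lfloor n/2\rfloor$ edges.

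Let $c(H)$ be the number of components of $H$. A *cut* of $G$ is a vertex set $S$ with $c(G-S)\ge2$. The *toughness* of $G$ is the minimum of $|S|/c(G-S)$ over all cuts.

Tutte proved that 4-connected planar graphs are Hamiltonian. In contrast, there are 5-connected 1-planar graphs with no near-perfect matching [1, 5]. This led to the following question.

**Problem** (Biedl [1]; Biedl and Wittnebel [3]). Does every 6-connected 1-planar graph have a near-perfect matching? Does every 7-connected one?

### Previous results

The known positive answers restrict the drawing.

- A 4-connected 1-planar graph is Hamiltonian if it has a triangulated drawing (Biedl [1]), or a drawing in which the four ends of each crossing induce $K_4$ (Fabrici et al. [5]).
- In 2026, Zhang, Huang and Ouyang [13] treated 6-connected graphs drawn so that the four ends of each crossing span a 4-cycle. They proved that $c(G-S)\le |S|+1$ in this class, which gives a near-perfect matching.

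For 5-connected 1-planar graphs, the best lower bound on the matching number known to us is $(2n+3)/5$ for large $n$. It uses only the minimum degree [3]. Biedl [1] conjectured the bound $n/2-O(1)$. Huang disproved this with graphs whose matchings have size at most $n/2-\frac38\sqrt n$ (see [8]).

### New results

We make no assumption on the drawing.

**Theorem 1.** Let $S$ be a cut of a $k$-connected 1-planar graph $G$. Then
$$
c(G-S)\le
\begin{cases}
\frac23(|S|-2)&\text{if }k=7,\\
|S|-3&\text{if }k=6,\\
\frac43(|S|-2)&\text{if }k=5,\\
10(|S|-2)&\text{if }k=4.
\end{cases}
$$
For $k=5,6,7$ the coefficient of $|S|$ is best possible, so the infimum of the toughness is $3/4$, $1$ and $3/2$ respectively. For $k=6$ equality can hold.

**Theorem 2.** Let $G$ be a 6-connected 1-planar graph.

1. $G-X$ has a near-perfect matching for every set $X$ of at most four vertices. This can fail for five vertices.
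2. $G$ has a 2-factor, a spanning tree of maximum degree at most 3, and a spanning closed walk that visits each vertex at most twice.
3. If $G$ is 7-connected and has even order, then it has a 3-factor.

**Theorem 3.** Every 5-connected 1-planar graph on $n$ vertices has a matching of size at least $\min\{\lfloor n/2\rfloor,(3n+8)/7\}$. Infinitely many such graphs have no matching larger than $(3n+50)/7$.

Taking $X=\emptyset$ in Theorem 2 answers both parts of the Problem. We do not decide whether 6-connected 1-planar graphs are Hamiltonian. Nor do we claim that the coefficient 10 is sharp; examples in [1] show that it must be at least 2.

### Method

Huang, Ouyang and Dong [7], building on [4], bound the size of an unbalanced bipartite 1-planar graph by drawing an auxiliary uncrossed edge beside each crossing. They then count faces in the resulting plane multigraph. We apply this idea with a cut $S$ as one side and the components of $G-S$ as the other. We draw auxiliary edges in all four angles of a crossing, which gives the familiar "kites".

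When all components are single vertices, the bounds of Theorem 1 follow from the independent-set bounds of Biedl, Bose and Miraftab [2]. The difficulty in general is that components can cross one another, and contracting them can destroy 1-planarity. We therefore contract only as far as the drawing allows, and apply connectivity both to each resulting piece and to each whole component.

## 2. Islands and the skeleton

We use the standard fact that a $k$-connected graph stays connected when fewer than $k$ vertices and edges in total are deleted.

Let $G=(V,E)$ be $k$-connected and 1-planar, and let $S\subseteq V$ with $|S|\ge3$. Let $U_1,\dots,U_p$ be disjoint nonempty proper subsets of $V\setminus S$. Let $e_i$ be the number of edges between $U_i$ and $V\setminus(S\cup U_i)$. **In the proof of Theorem 1, the $U_i$ are the components of $G-S$, so $p=c(G-S)$ and every $e_i=0$.**

Partition each $U_i$ into nonempty sets, called *islands of colour $i$*. Let $T$ be the set of all islands. Define a loopless multigraph $\Gamma$ on $S\cup T$ with two kinds of edges.

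- Each edge of $G$ between two different islands of the same colour gives an *inner edge* between those islands.
- If $s\in S$ has a neighbour in the island $t$, there is exactly one *outer edge* $st$.

An edge has the colour of its island ends.

If all islands are singletons, then $\Gamma$ is a subgraph of $G$ and so is 1-planar. Among all partitions with $\Gamma$ 1-planar, choose one with $|T|$ minimum. Then choose a 1-planar drawing of $\Gamma$ with the fewest crossings. Put $N=|S|+|T|$.

**Lemma 4.** Crossing edges of $\Gamma$ have four distinct ends and different colours. Every inner edge is crossed.

*Proof.* Suppose two crossing edges share an end. Exchanging their segments between that end and the crossing, and pulling them apart, removes the crossing. This contradicts the choice of drawing.

No arc whose interior avoids the drawing joins two different islands of the same colour. Otherwise we could contract the arc and delete loops and repeated outer edges. The result would be a 1-planar drawing for the partition in which these two islands are merged.

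An uncrossed inner edge would have such an arc beside it. Two crossing edges of the same colour would also give one: follow the first edge closely from an island end to the crossing, then follow the second to an island end. ∎

Let $d(t)$ be the degree of the island $t$ in $\Gamma$. If $t$ has colour $i$, let $e(t)$ be the number of edges of $G$ between $t$ and $V\setminus(S\cup U_i)$. Then
$$
d(t)+e(t)\ge k,\qquad |N_G(U_i)\cap S|+e_i\ge k. \tag{1}
$$
To see this, let $A$ be $t$ or $U_i$. Delete the neighbours of $A$ in $S$ and the edges from $A$ to the nonempty set $V\setminus(S\cup A)$. This disconnects $G$.

**Lemma 5.** There is a connected plane multigraph $Q$ on $S\cup T$, possibly with loops, with the following properties.

- Every face has length 3 or 4.
- The faces of length 4, called *kites*, correspond bijectively to the crossings of $\Gamma$. The two crossing edges are the diagonals of the kite.
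- The ends of each uncrossed edge of $\Gamma$ are adjacent in $Q$.

*Proof.* In each of the four angles at each crossing, draw a new edge that closely follows the two half-edges bounding the angle. Do this even if its ends are already adjacent. Delete the crossed edges. Each crossing is now replaced by a face bounded by a 4-cycle, and these faces are the kites.

Add edges outside the kites to make the plane multigraph connected. While there is a face of length 2, delete one of its two parallel edges. Finally, divide each face other than a kite into triangles by chords between its corners, allowing loops and parallel edges. ∎

We call $Q$ the *skeleton*. If it has $f_3$ triangles and $f_4$ kites, Euler's formula gives
$$
f_3+2f_4=2N-4. \tag{2}
$$

A *spoke* is an edge of $Q$ between $S$ and $T$. Since $S$ is independent in $\Gamma$, there are three kinds of kites. We name their island corners as follows.

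- **No corner in $S$.** All four corners have type $\xi$.
- **One corner in $S$.** The opposite corner has type $\alpha$. The other two have type $\beta$. They are the ends of an inner edge, so they are distinct islands of the same colour.
- **Two corners in $S$.** These are consecutive. The other two corners have type $\sigma$.

The boundary walk of every face contains zero or two spokes, counted with multiplicity. So the number $z$ of spokes is at most $f_3+f_4$.

By Lemma 4, every uncrossed edge of $\Gamma$ is outer. Outer edges are never parallel, so the uncrossed edges map injectively to spokes with the same ends. Hence
$$
|E(\Gamma)|\le z+2f_4\le f_3+3f_4\le\tfrac32(f_3+2f_4)=3N-6. \tag{3}
$$

## 3. Connectivity six

**Proposition 6.** In the setting of Section 2, if $k\ge6$ then
$$\sum_{i=1}^p(k-3-e_i)\le 3|S|-6.$$

*Proof.* Suppose colour $i$ has $j_i$ islands, $a_i$ outer edges and $b_i$ inner edges. By (1),
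$$
a_i+2b_i\ge kj_i-e_i,\qquad a_i\ge k-e_i. \tag{4}
$$
Add these inequalities and divide by two. Since $j_i\ge1$ and $k\ge6$,
$$
a_i+b_i-3j_i\ge\left(\tfrac k2-3\right)j_i+\tfrac k2-e_i\ge k-3-e_i.
$$
The left sides sum to $|E(\Gamma)|-3|T|$, which is at most $3|S|-6$ by (3). ∎

**Proof of the bound in Theorem 1 for $k=6$.** Proposition 6 gives $p\le|S|-2$. Suppose that $p=|S|-2$. Then equality holds throughout (3) and (4).

By (4), each colour has exactly six outer edges. By (1), these have six distinct ends in $S$. So no vertex of $S$ is adjacent in $\Gamma$ to two islands of the same colour.

Equality in (3) shows that every kite has two spoke sides, and that the ends of every spoke are adjacent in $\Gamma$. The first property excludes kites with no corner in $S$. The second, with the previous paragraph, excludes kites with exactly one corner in $S$.

Thus no inner edge is crossed, and by Lemma 4 there are no inner edges. So $\Gamma$ is a simple bipartite 1-planar graph with $3N-6$ edges. But Karpov [9] proved that such a graph on $N\ge4$ vertices has at most $3N-8$ edges. Hence $p\le |S|-3$. ∎

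## 4. Connectivity five, seven and four

In this section the $U_i$ are the components of $G-S$.

### Weights

Fix $\theta\in[1,\frac32]$. Give weights to the corners of $Q$ at islands as follows.

- Kite corners of types $\xi,\alpha,\beta,\sigma$ get weights $1,\ 4-2\theta,\ \theta,\ 2$ respectively.
- In a triangle with a corner in $S$, an island corner gets 1 for each of its two sides that is a spoke. Such corners have type $\tau$.
- In a triangle with no corner in $S$, each corner gets $\frac12$.

Each kite has total weight 4, and each triangle has total weight at most 2. Let $w(t)$ be the total weight at the island $t$. Let $W_i$ be the sum of $w(t)-4$ over the islands of colour $i$. By (2),
$$
\sum_i W_i\le 2f_3+4f_4-4|T|=4(|S|-2). \tag{5}
$$

### Blocks

A *block* at an island $t$ is one of the following:

- a single $\xi$-corner;
- a single $\alpha$-corner;
- a spoke at $t$, together with the two corners at $t$ beside it.

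We name a block by its corner types. Each $\beta$- or $\sigma$-corner has exactly one spoke side, so every kite corner at $t$ lies in exactly one block.

We attach three numbers to a block.

- Its *size* is its number of spokes plus its number of kite corners.
- Its *weight* is the sum of the weights of its kite corners, plus 1 for each side of its spoke that lies in a triangle.
- Its *value* is its number of $\alpha$- and $\sigma$-corners, plus a contribution from its spoke if it has one. The spoke contributes $\frac12$ if the block has a $\beta$-corner, and 1 otherwise.

The table lists all blocks. Its last two rows are the *scores* used below.

| block | $\xi$ | $\alpha$ | $\tau\tau$ | $\tau\sigma$ | $\tau\beta$ | $\sigma\sigma$ | $\sigma\beta$ | $\beta\beta$ |
|---|---|---|---|---|---|---|---|---|
| size | 1 | 1 | 1 | 2 | 2 | 3 | 3 | 3 |
| weight | 1 | $4-2\theta$ | 2 | 3 | $1+\theta$ | 4 | $2+\theta$ | $2\theta$ |
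| value | 0 | 1 | 1 | 2 | $1/2$ | 3 | $3/2$ | $1/2$ |
| 20·weight − 12·value, at $\theta=5/4$ | 20 | 18 | 28 | 36 | 39 | 44 | 47 | 44 |
| 7·weight − 6·value, at $\theta=1$ | 7 | 8 | 8 | 9 | 11 | 10 | 12 | 11 |

The weights of the blocks at $t$ sum to at most $w(t)$. Their sizes sum to at least $d(t)\ge k$, because crossed edges at $t$ correspond to kite corners and uncrossed edges inject into spokes. Let $\nu(t)$ be the sum of their values.

**Lemma 7.** For each colour $i$, the sum of $\nu(t)$ over its islands is at least $k$.

*Proof.* By (1), $U_i$ has at least $k$ neighbours $s\in S$. For each of them, choose an outer edge $st$ of colour $i$.

If $st$ is crossed, then the corner of its kite at $t$ is opposite $s$. This corner has type $\alpha$ or $\sigma$, and contributes 1.

If $st$ is uncrossed, there is a spoke $st$. It contributes 1 unless it has a $\beta$-corner beside it. In that case, the kite containing this corner has a second spoke side $st'$. Here $t'\ne t$ has colour $i$ and is the other $\beta$-corner. These two spokes contribute $\frac12$ each.

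The contributions found for different vertices $s$ are distinct. ∎

### The bound for $k=5$

Take $\theta=5/4$ and use the first row of scores. Every block scores at least 18 times its size, except that blocks of size 3 score at least 44. According as $t$ has zero, one, or at least two blocks of size 3, its total score is at least
$$5\cdot18=90,\qquad 44+2\cdot18=80,\qquad\text{or}\qquad 2\cdot44=88.$$
So $20w(t)-12\nu(t)\ge80$, that is, $w(t)-4\ge\frac35\nu(t)$. By Lemma 7, every $W_i\ge3$. Now (5) gives $p\le\frac43(|S|-2)$. ∎

### The bound for $k=7$

Take $\theta=1$ and use the second row of scores. Each island has at least three blocks. There are three cases.

- With four or more blocks, the total score is at least $4\cdot7=28$.
- With three blocks and none of size 1, some block has size 3. The score is at least $10+9+9=28$.
- With three blocks, one of them of size 1, the other two have size 3. The score is at least 28 unless the blocks are $\xi,\sigma\sigma,\sigma\sigma$. In that case call the island *exceptional*.

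Every non-exceptional island therefore satisfies $w(t)-4\ge\frac67\nu(t)$. If colour $i$ has no exceptional island, Lemma 7 gives $W_i\ge6$.

Suppose colour $i$ has an exceptional island $t$. Then $w(t)\ge9$. The $\xi$-corner shows that $t$ has an inner edge, so colour $i$ has another island. Every block weight is an integer and is at least $\frac23$ of the size of the block. Hence every island has weight at least $\lceil14/3\rceil=5$. It follows that $W_i\ge5+1=6$ in this case too.

Now (5) gives $p\le\frac23(|S|-2)$. ∎

### The bound for $k=4$

Take $\theta=3/2$. Each block has weight at least its size, with equality only for $\xi$, $\alpha$ and $\beta\beta$. Thus $w(t)\ge4$, and $w(t)$ is a multiple of $\frac12$. Call colour $i$ *flat* if $W_i=0$. By (5), at most $8(|S|-2)$ colours are not flat.

An island $t$ of a flat colour has $w(t)=4$. So it lies on no triangle and has at most one spoke. Two kites that share a side joining two islands involve the same two colours. Therefore all kites at $t$ involve the same two colours. The islands of a colour are connected by inner edges, and these are diagonals of kites. So a flat colour crosses only one other colour.

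We can therefore choose at least half of the flat colours, say $y$ of them, so that no two cross. Their edges form a plane subgraph of $\Gamma$. Contract their inner edges and delete loops and repeated edges. This gives a simple planar bipartite graph on $y+|S|$ vertices with at least $4y$ edges. Hence $4y\le2(y+|S|)-4$, that is, $y\le|S|-2$.

So there are at most $2(|S|-2)$ flat colours, and $p\le10(|S|-2)$. ∎

## 5. Matchings and factors

This section proves the positive statements of Theorems 2 and 3.

### Matchings

By the Tutte–Berge formula, the number of vertices missed by a maximum matching of a graph $H$ is $\max_Y(o(H-Y)-|Y|)$. Here $o$ counts components of odd order.

Let $G$ be 6-connected and $|X|\le4$. For every $Y\subseteq V\setminus X$, Theorem 1 gives
$$c(G-X-Y)\le\max\{1,|X|+|Y|-3\}\le|Y|+1.$$
So $G-X$ has a near-perfect matching.

Now let $G$ be 5-connected, and suppose a maximum matching misses $\ell\ge2$ vertices. There is a cut $S$ with $\ell\le c-|S|$, where $c=c(G-S)$. By Theorem 1,
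$$7\ell\le(c+|S|)+2(3c-4|S|)\le n-16.$$
So the matching has size $(n-\ell)/2\ge(3n+8)/7$.

### Trees and walks

Let $G$ be a connected graph with $c(G-S)\le|S|+1$ for all $S$. Then $G$ has a spanning tree of maximum degree at most 3 (Win [12]). It also has a spanning closed walk that visits each vertex at most twice (Hasanvand [6]). By Theorem 1, both results apply to 6-connected 1-planar graphs.

### Factors

For $k\ge6$, Proposition 6 implies
$$
\sum_i\max\{0,k-3-e_i\}\le3|S| \tag{6}
$$
for every set $S$ and all disjoint nonempty proper subsets $U_i$ of $V\setminus S$. Indeed, discard the sets with $e_i\ge k-3$. If any set remains, $k$-connectivity gives $|S|\ge k-e_i\ge4$, so the proposition applies.

We use Tutte's factor theorem [11]. It states that $G$ has an $r$-factor if and only if, for all disjoint $S,R\subseteq V$,
$$
r|S|-r|R|+D-q\ge0. \tag{7}
$$
Here $D=\sum_{v\in R}d_{G-S}(v)$. The number $q$ counts the *odd* components $C$ of $G-S-R$, now meaning those for which $r|C|+e(C,R)$ is odd, where $e(C,R)$ is the number of edges between $C$ and $R$.

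**The case $k=6$, $r=2$.** For $v\in R$, let $U_v$ consist of $v$ and all components of $G-S-R$ that send exactly one edge to $R$, that edge ending at $v$. Let $q_1$ be the total number of components absorbed in this way. They are all odd. Put $D'=D-q_1=\sum_v e_v$.

Every other odd component sends at least three edges to $R$. So $q-q_1\le D'/3$, and hence $D-q\ge 2D'/3$.

If no $U_v$ equals $V\setminus S$, then (6) gives $3|R|-D'\le3|S|$, and (7) follows.

If $U_v=V\setminus S$, then $R=\{v\}$ and $D=q$. Also $S\ne\emptyset$, since otherwise every edge at $v$ would be a bridge. Again (7) holds.

**The case $k=7$, $r=3$, $|V|$ even.** Take as the sets $U_i$ the single vertices of $R$ and the odd components. Suppose first that none of them equals $V\setminus S$.

In (6), bound $\max\{0,4-e_i\}$ below by $3-\frac34e_i$ for a vertex of $R$, and by $1-\frac14e_i$ for an odd component. The $e_i$ sum to $D$ over the vertices of $R$, and to at most $D$ over the odd components. Therefore
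$$3|S|\ge3|R|-\tfrac34D+q-\tfrac14D,$$
which is (7).

If $V\setminus S$ is a single vertex of $R$, the left side of (7) is $3|S|-3\ge0$. If $V\setminus S$ is an odd component, then $R=\emptyset$ and $q=1$, and $S\neq\emptyset$ because $|V|$ is even. So (7) holds in all cases. ∎

## 6. Sharpness

### Cylinders

We use nested cycles as in [2]. The additional work is to obtain the required connectivity.

Let $k\in\{5,6,7\}$ and let $h\ge2$ be even. We define a graph $M_k$. Take nested cycles $R_0,\dots,R_h$, called *rows*, and let $S$ be the set of all their vertices. Even rows have type 3, and odd rows have type $k-3$.

Between each two consecutive rows, place a *layer* of 14 vertices $t_0,\dots,t_{13}$. Join the layer to each adjacent row $s_0,s_1,\dots$ as in the table, with cyclic indices.

| row type | row length | straight edges | slanted edges |
|---|---|---|---|
| 2 | 7 | $t_{2i}s_i,\ t_{2i+1}s_i$ | $t_{2i}s_{i-1},\ t_{2i+1}s_{i+1}$ |
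| 3 | 14 | $t_is_i$ | $t_is_{i-1},\ t_is_{i+1}$ |
| 4 | 28 | $t_is_{2i},\ t_is_{2i+1}$ | $t_is_{2i-1},\ t_is_{2i+2}$ |

Add two *poles*, joined by straight edges to all of $R_0$ and all of $R_h$ respectively.

The slanted edges cross in pairs between consecutive straight edges, and no other edge is crossed. So $M_k$ is 1-planar. We have $c(M_k-S)=14h+2$, and
$$|S|=\tfrac{21}2h+14,\qquad 14h+14,\qquad 21h+14$$
for $k=5,6,7$ respectively. As $h\to\infty$, the ratio $|S|/c(M_k-S)$ tends to $3/4$, $1$ and $3/2$.

A *column* is a component of the graph of straight edges after the poles are deleted. There are seven columns if $k=5$, and fourteen otherwise. Every column meets every row.

### The case $k=5$

We show that $M_5$ is 5-connected. Let $X$ be a set of at most four vertices, and let $K$ be a column disjoint from $X$. Every vertex outside $S$ has at least five neighbours in $S$. So it suffices to join each $s\in S\setminus(X\cup K)$ to $K$ by five paths that share only $s$ outside $K$.

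Two paths run along the row of $s$. Each neighbouring row gives two more, as follows. If $s=s_i$ lies in a row of type 3, step to $t_{i-1}$ and $t_{i+1}$. If it lies in a row of type 2, step to $t_{2i}$ and $t_{2i+1}$. Straight edges then lead to two consecutive vertices of the neighbouring row. Continue along that row, away from each other, until $K$ is reached.

This gives six paths unless $s$ lies in $R_0$ or $R_h$. In that case it gives four, and a fifth passes through the pole.

So $M_5$ is 5-connected, which proves sharpness in Theorem 1 for $k=5$. Moreover, $M_5$ has $n=\frac{49}2h+16$ vertices, and every edge meets $S$. Its matchings therefore have size at most $|S|=(3n+50)/7$. This completes the proof of Theorem 3.

### The cases $k=6$ and $k=7$

Noguchi, Ota and Suzuki [10, Section 2] give a 7-regular 7-connected graph $H$ with a 1-planar drawing in which all edges at some vertex $x$ are uncrossed. Call $H-x$ the *gadget*, and call the seven neighbours of $x$ its *ports*. The gadget has odd order, because $H$ is 7-regular. The next lemma adapts their substitution argument.

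**Lemma 8.** Let $k\in\{6,7\}$. Let $M$ be a loopless 2-connected 1-planar multigraph, and let $S\subsetneq V(M)$ span no parallel edges. Suppose that

$(*)$ deleting fewer than $k$ elements of $S\cup E(M)$ always leaves a connected multigraph.

Then there is a simple $k$-connected 1-planar graph $G$ containing $S$ with $c(G-S)=c(M-S)$. It is obtained by replacing each $v\notin S$ with a connected graph whose order has the parity of $d_M(v)$.

*Proof.* First replace each $v\notin S$ by a small cycle of length $d_M(v)$ with tripled edges. Attach the old edges at $v$ to distinct vertices of the cycle, in their cyclic order. Call the result $M'$. Its vertices outside $S$ have degree 7.

The multigraph $M'$ also satisfies $(*)$. This follows from $(*)$ for $M$ if every new cycle stays connected. Otherwise the deleted elements are exactly six edges of the cycle replacing one vertex $v$. Then $M-v$ is connected, and every vertex of that cycle keeps an edge to the rest.

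Now replace each vertex $u\notin S$ of $M'$ by a gadget, attaching its seven edges to the seven ports in cyclic order. The resulting graph $G$ is simple and 1-planar. It has the stated components and parities.

Let $X\subseteq V(G)$ with $|X|<k$, and suppose $X$ has $x_u$ vertices in the gadget of $u$. In each gadget choose any component $Z_u$ of what remains after deleting $X$. Since $H$ is 7-connected, $Z_u$ contains at least $7-x_u$ ports.

Delete from $M'$ the vertices of $X\cap S$ and, for each $u$, the edges attached to ports outside $Z_u$. At most $|X|$ elements are deleted, so the remainder is connected. Hence all the $Z_u$ and all of $S\setminus X$ lie in one component of $G-X$. Changing the choices $Z_u$ one at a time shows that $G-X$ is connected. ∎

For $k\in\{6,7\}$, give every straight edge of $M_k$ multiplicity 7. This multigraph is 2-connected and 1-planar. We check $(*)$.

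Delete fewer than $k$ elements. Some column $K$ loses no vertex, so $K$ and both poles lie in one component $Z$. Every surviving vertex of $S$ keeps a straight edge to a layer vertex. So it suffices to show that each layer vertex $t_i\notin K$ lies in $Z$.

For each of the two rows $R$ adjacent to $t_i$, take the following paths from $t_i$ to $Z$.

- One path follows straight edges through $R$ to the pole on that side. If $R$ has type 4, it passes through $s_{2i}$.
- Two paths start with the slanted edges from $t_i$ to $R$. They follow $R$ away from the column of $t_i$ until they reach $K$.
- If $R$ has type 4, a fourth path starts $t_i\,s_{2i+1}\,t'_{i+1}$, where $t'_{i+1}$ lies in the layer beyond $R$. It continues along straight edges to the pole on that side.

These $k$ paths share no edge, and they share no vertex of $S$ outside $K$. So one of them survives, and $(*)$ holds. Lemma 8 now shows that the coefficients in Theorem 1 are best possible for $k=6,7$.

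### Equality for $k=6$

Draw $K_{3,6}$ as one layer of three vertices between two rows of three vertices. Use the type 3 rule with indices modulo 3, and omit the row edges and poles. Let $S$ be the six row vertices. Give the straight edges multiplicity 7 on one side and 8 on the other.

Condition $(*)$ holds for $k=6$. Indeed, any two layer vertices are joined by six internally disjoint paths of length two, and every surviving vertex of $S$ keeps a straight edge.

Each layer vertex has degree 19. Lemma 8 therefore gives a 6-connected 1-planar graph $G$ in which $G-S$ has exactly $3=|S|-3$ components, all of odd order. Deleting five vertices of $S$ leaves a graph of even order with no perfect matching. This completes the proofs of Theorems 1 and 2. ∎

## References

1. T. Biedl, *Are highly connected 1-planar graphs Hamiltonian?*, arXiv:1911.02153.
2. T. Biedl, P. Bose and B. Miraftab, *On the d-independence number in 1-planar graphs*, arXiv:2411.02686.
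3. T. Biedl and J. Wittnebel, *Matchings in 1-planar graphs with large minimum degree*, arXiv:1911.04603.
4. J. Czap, J. Przybyło and E. Škrabuľáková, *On an extremal problem in the class of bipartite 1-planar graphs*, Discuss. Math. Graph Theory 36 (2016), 141–151.
5. I. Fabrici, J. Harant, T. Madaras, S. Mohr, R. Soták and C. T. Zamfirescu, *Long cycles and spanning subgraphs of locally maximal 1-planar graphs*, J. Graph Theory 95 (2020), 125–137.
6. M. Hasanvand, *Spanning trees and spanning closed walks with small degrees*, arXiv:1702.06203.
7. Y. Huang, Z. Ouyang and F. Dong, *On the sizes of bipartite 1-planar graphs*, arXiv preprint, July 2020.
8. Y. Huang, Z. Ouyang and F. Dong, *On the size of matchings in 1-planar graph with high minimum degree*, arXiv:2207.03747.
9. D. V. Karpov, *Upper bound on the number of edges of an almost planar bipartite graph*, J. Math. Sci. 196 (2014), 737–746.
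10. K. Noguchi, K. Ota and Y. Suzuki, *Spanning plane subgraphs of 1-plane graphs*, arXiv:2404.05394.
11. W. T. Tutte, *The factors of graphs*, Canad. J. Math. 4 (1952), 314–328.
12. S. Win, *On a connection between the existence of k-trees and the toughness of a graph*, Graphs Combin. 5 (1989), 201–205.
13. L. Zhang, Y. Huang and Z. Ouyang, *Near-perfect matchings in highly connected 1-planar graphs with a local crossing constraint*, arXiv:2602.05267.
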